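\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremMain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SKh}{\operatorname{SKh}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Braid}{\mathfrak{B}}

\title[SKh, HH, and Viro's rule]{Sutured Khovanov homology, Hochschild
homology, and Viro's incidence rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{AGW}, Auroux-Grigsby-Wehrli identified the Hochschild homology of
the Khovanov-Seidel bimodule of a braid with the next-to-top summand of the
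sutured Khovanov homology of its mirrored closure. We give a short,
elementary proof, valid over any commutative ring. Away from one vertex of
the cube of resolutions, the two differentials agree because each contains
every term that locality and the grading permit.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{KS}, Khovanov-Seidel attached to each braid
$\sigma\in\Braid_{m+1}$ a complex, $\cM_\sigma$, of bimodules over a quiver
algebra, $A_m$. In \cite{APS}, Asaeda-Przytycki-Sikora defined a version of
Khovanov homology \cite{Kh} for links in a thickened annulus, $A\times I$
(see also \cite{Roberts}). This \emph{sutured annular Khovanov homology}
splits into summands, $\SKh(L;f)$, indexed by an integer $f$.
Auroux-Grigsby-Wehrli \cite[Thm.~5.1]{AGW}, working over $\Z/2\Z$, found
that the two constructions are related as follows.

\begin{theoremMain}
For a braid $\sigma\in\Braid_{m+1}$ with mirrored annular closure
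$m(\widehat\sigma)$, there is an isomorphism
\[\SKh(m(\widehat\sigma);m-1)\cong HH(A_m,\cM_\sigma)\]
which respects the bigradings up to an explicit shift.
\end{theoremMain}

Their proof has two parts. The first compares the sutured Khovanov complex
with the coinvariants of $\cM_\sigma$. It distinguishes four kinds of vertex
in the cube of resolutions, shortens Temperley-Lieb words inductively, and
then distinguishes six kinds of edge, each in two directions. The second
part shows that the coinvariants compute Hochschild homology. It relies on
an $A_\infty$ Morita equivalence and a formality result from \cite{AGW1}.

Beliakova-Putyra-Wehrli \cite[Thm.~C]{BPW} later treated all values of $f$,
confirming a conjecture from \cite{AGW}. They use traces in bicategories,
the tangle invariant of Chen-Khovanov \cite{CK}, and a vanishing theorem for
the higher Hochschild homology of the Chen-Khovanov algebras.
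Lawson-Lipshitz-Sarkar \cite[Sec.~5]{LLS} lifted their result to spectra.
These theorems are more general than Theorem \ref{thm:main}, and we do not
reprove them.

Our aim is to prove Theorem \ref{thm:main} with neither the list of cases
nor the machinery. Viro \cite[Sec.~2.8]{Viro} noticed that along an edge of
Khovanov's cube, one generator occurs in the image of another exactly when
the two have the same quantum grading and agree away from the saddle. We
observe that \emph{the Khovanov-Seidel maps obey the same rule} (Lemma
\ref{lem:paths}), because a path in $A_m$ is determined by its endpoints and
its length. We then cut the annulus into sectors so that ``away from the
saddle'' has the same meaning on both sides (Lemma \ref{lem:sectors}). The
edge maps now agree without being computed, and we need not even know which
of them are merges and which are splits. Only the edges at the braid-like
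resolution call for a calculation, and it takes a few lines.

The passage through coinvariants and the dictionary between generators are
those of \cite{AGW}, although we use no result from that paper. For the
vanishing of the higher Hochschild homology of $A_m$ we use the standard
device of a heredity chain \cite{CPS}. Over a field this vanishing is an
instance of a theorem of Keller \cite{Keller} on algebras of finite global
dimension, but for $A_m$ the direct argument is short, and we give it in
full. Beyond the definitions of the two invariants, we assume only textbook
homological algebra.

\section{Topological preliminaries}

Number the strands of an $(m+1)$--strand braid $0,\ldots,m$, so that the
Artin generator $\sigma_i$ $(1\le i\le m)$ crosses strands $i-1$ and $i$.
Words are stacked from bottom to top. The Temperley-Lieb diagram $U_i$
consists of a cap joining the lower endpoints $i-1$ and $i$, a cup joining
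the corresponding upper endpoints, and $m-1$ vertical strands. A circle in
the annulus $A$ is \emph{trivial} if it bounds a disk.

Let $T\subset A$ be the annular closure of $U_{a_1}\cdots U_{a_r}$, where
$r\ge1$, and put $a_{r+1}:=a_1$. For each letter of the word, cut $A$ along
a radial arc passing between its cap and its cup. Each cut meets $T$ in
$m-1$ points. The cuts divide $A$ into $r$ \emph{sectors}, and the $t$th
sector contains the cup of $U_{a_t}$ followed by the cap of $U_{a_{t+1}}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.6]
\foreach \s in {0,6,12}{
  \draw[dashed] (\s-0.6,0)--(\s+3.6,0);
  \draw[dashed] (\s-0.6,2)--(\s+3.6,2);}
\draw[thick] (0.5,1) circle (0.5);
\draw[thick] (2,0)--(2,2) (3,0)--(3,2);
\draw[thick] (8,0)--(8,1) arc (0:180:0.5) arc (0:-180:0.5)--(6,2);
\draw[thick] (9,0)--(9,2);
\draw[thick] (12,2)--(12,1) arc (180:360:0.5)--(13,2);
\draw[thick] (14,0)--(14,1) arc (180:0:0.5)--(15,0);
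\end{tikzpicture}
\caption{Sectors with $|a_t-a_{t+1}|=0,1,2$, for $m=3$. The cuts are
dashed.}
\label{fig:sectors}
\end{figure}

\begin{lemma}\label{lem:sectors}
If $|a_t-a_{t+1}|\le1$ for all $t$, then $T$ consists of $m-1$ nontrivial
circles and, inside each sector with $a_t=a_{t+1}$, one trivial circle
formed by the cup and the cap. Otherwise, $T$ has at most $m-3$ nontrivial
circles.
\end{lemma}

\begin{proof}
See Figure \ref{fig:sectors}. If $a_t=a_{t+1}$, the cup and cap form a
circle, and $m-1$ arcs cross the sector. If $|a_t-a_{t+1}|=1$, they form a
zigzag in one of $m-1$ arcs crossing the sector. Disjoint arcs preserve the
order of their endpoints, so when all sectors are of these two kinds, the
arcs close up into $m-1$ nontrivial circles. If $|a_t-a_{t+1}|\ge2$, only
$m-3$ arcs cross the sector, and each nontrivial circle must contain one of
them.
\end{proof}

\section{Algebraic preliminaries}

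We work over an arbitrary commutative ring $\Bbbk$, and $\otimes$ means
$\otimes_\Bbbk$. The case considered in \cite{AGW} is $\Bbbk=\Z/2\Z$. As in
that paper, $[a]$ lowers the homological grading by $a$, while $\{b\}$
raises the internal (quantum) grading by $b$.

Let $B$ be a graded algebra that is free over $\Bbbk$. The Hochschild
homology, $HH_*(B,N)$, of a bimodule $N$ is computed by the usual complex
with terms $N\otimes B^{\otimes n}$. A short exact sequence of bimodules
therefore gives a long exact sequence in Hochschild homology. The zeroth
group is the module of \emph{coinvariants},
\[\cQ(N):=N/\operatorname{Span}\{by-yb\mid b\in B,\ y\in N\}.\]
For a bounded complex $\cM$ of bimodules, $HH(B,\cM)$ is the homology of the
total complex, with $\cM^h\otimes B^{\otimes n}$ in homological grading
$h-n$. We need two standard facts.

\begin{lemma}\label{lem:HH}
\mbox{}
\begin{enumerate}
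\item If $L$ is a left and $R$ a right $B$--module, both free over $\Bbbk$,
then $HH_n(B,L\otimes R)\cong\Tor^B_n(R,L)$. For $n=0$ the isomorphism
exchanges the two factors.
\item If $HH_n(B,\cM^h)=0$ for all $h$ and all $n>0$, then
$HH(B,\cM)\cong H_*(\cQ(\cM))$ as bigraded modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Moving $L$ to the right-hand end turns the Hochschild complex into the
bar complex, $R\otimes B^{\otimes n}\otimes L$.
(2) The projection of the double complex onto $\cQ(\cM)$ is a
quasi-isomorphism for each of the finitely many values of $h$, hence also on
total complexes.
\end{proof}

\section{The sutured Khovanov and Khovanov-Seidel cubes}

Fix a word $\sigma=\sigma_{i_1}^{\epsilon_1}\cdots\sigma_{i_k}^{\epsilon_k}$
with $\epsilon_j=\pm1$. Both of our complexes are built on the cube
$\{0,1\}^k$. The vertex $v$ lies in homological grading $|v|:=\sum v_j$, and
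an edge changes one coordinate $v_j$ from $0$ to $1$. In both differentials
the map along this edge is weighted by $(-1)^{v_1+\cdots+v_{j-1}}$, so we
leave these signs out of the edge maps.

\subsection{Sutured annular Khovanov homology}

Let $D$ be the diagram of $m(\widehat\sigma)$ obtained by closing the word
and reversing its crossings. Let $n_+$ and $n_-$ count the positive and
negative crossings of $D$ in the braid orientation. The resolution $D_v$ has
$U_{i_j}$ in place of the $j$th crossing if
\begin{equation}\label{eqn:U}
(\epsilon_j,v_j)=(+1,0)\quad\text{or}\quad(\epsilon_j,v_j)=(-1,1),
\end{equation}
and vertical strands otherwise. Thus $D_v$ is the closure of a word
$U_{a_1}\cdots U_{a_r}$, where $r=r(v)$. Exactly one vertex, the
\emph{braid-like} one, has $r=0$.

A \emph{state} at $v$ labels each circle of $D_v$ with a sign, $\pm1$. Its
gradings are
\[q:=|v|+(\text{sum of all signs}),\qquad
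f:=\text{sum of the signs on nontrivial circles}.\]
Along an edge, a saddle merges two circles or splits one. Khovanov's edge
map keeps the signs of the untouched circles and acts on the others by
\begin{align*}
\text{merge:}&\quad (+,+)\mapsto(+),\qquad (+,-),\,(-,+)\mapsto(-),\qquad
(-,-)\mapsto0,\\
\text{split:}&\quad (+)\mapsto(+,-)+(-,+),\qquad (-)\mapsto(-,-).
\end{align*}
The sutured annular edge map retains only the terms that preserve $f$. Let
$\cC$ be the resulting complex, freely spanned by the states with $f=m-1$.
By definition,
\begin{equation}\label{eqn:SKh}
\SKh(m(\widehat\sigma);m-1)=H_*(\cC)[n_-]\{n_+-2n_-\}.
\end{equation}

\begin{lemma}[Viro's rule]\label{lem:Viro}
Let $S$ and $S'$ be states of $\cC$ at the tail and head of an edge. The
coefficient of $S'$ in the image of $S$ is $1$ if $q(S)=q(S')$ and the two
states agree on all untouched circles. Otherwise it is $0$.
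\end{lemma}

\begin{proof}
In each merge or split formula, the output is the sum of all labelings whose
signs add up to one less than those of the input.
\end{proof}

\subsection{Khovanov-Seidel bimodules}

Consider the quiver with vertices $0,\ldots,m$ and one arrow in each
direction between consecutive vertices. We write a path by listing the
vertices it visits, and we multiply paths by concatenation. The algebra
$A_m$ is the path algebra modulo
\[(i-1|i|i+1)=(i+1|i|i-1)=0,\qquad (i|i+1|i)=(i|i-1|i),\qquad (0|1|0)=0,\]
for $0<i<m$. A path $p$ of length $|p|$ has internal grading $-|p|$. The
relations kill all paths of length $3$, so $A_m$ is free on the \emph{basis
paths}
\[(i),\qquad (i|i\pm1),\qquad x_i:=(i|i-1|i).\]
Here and below, any path that would leave $\{0,\ldots,m\}$, such as $x_0$,
is to be omitted. The relations can be summarized as follows.
\begin{itemize}
\item[$(*)$] \emph{There is at most one basis path with given start, end,
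and length. Any path equals the basis path with the same start, end, and
length, and is zero if there is none.}
\end{itemize}

Put $P_i:=A_m(i)$, ${}_iP:=(i)A_m$, and ${}_aP_b:=(a)A_m(b)$. Let $i\ge1$.
For a basis path $u\in P_i$, let $u^*$ be the basis path of length $2-|u|$
with start and end exchanged. Then $u\mapsto u^*$ is a bijection from the
basis of $P_i$ to that of ${}_iP$, and $u^*u=x_i$. The bimodule maps of
\cite{KS} are
\[\beta_i(p\otimes p'):=pp',\qquad \gamma_i(s):=\sum_u su\otimes u^*,\]
where $u$ runs over the basis of $P_i$. With the grading conventions of
\cite{AGW}, the Artin generators are assigned the complexes
\[\cM_{\sigma_i}:=\Bigl(P_i\otimes{}_iP\{1\}
\xrightarrow{\ \beta_i\ }A_m\{1\}\Bigr),\qquad
\cM_{\sigma_i^{-1}}:=\Bigl(A_m
\xrightarrow{\ \gamma_i\ }P_i\otimes{}_iP\{2\}\Bigr),\]
in homological gradings $0$ and $1$. Tensoring these over $A_m$, one for
each letter of the word, gives $\cM_\sigma$. Its summand at the vertex $v$
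is
\[\cM_v=\cN_1\otimes_{A_m}\cdots\otimes_{A_m}\cN_k\,\{|v|+r(v)\},\]
where $\cN_j=P_{i_j}\otimes{}_{i_j}P$ if \eqref{eqn:U} holds and $\cN_j=A_m$
otherwise.

The next lemma is the counterpart of Viro's rule: every matrix entry of
$\beta_i$ or $\gamma_i$ that the internal grading allows is equal to $1$.

\begin{lemma}\label{lem:paths}
Let $p\in{}_aP_i$, $p'\in{}_iP_b$, and $s\in{}_aP_b$ be basis paths, with
$i\ge1$.
\begin{enumerate}
\item The coefficient of $s$ in $\beta_i(p\otimes p')$ is $1$ if
$|p|+|p'|=|s|$, and $0$ otherwise.
\item The coefficient of $p\otimes p'$ in $\gamma_i(s)$ is $1$ if
$|p|+|p'|=|s|+2$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is $(*)$. For (2), write $p'=u^*$ with $u\in{}_bP_i$. The
coefficient in question is that of $p$ in $su$. By $(*)$, this is $1$ if
$|p|=|s|+|u|=|s|+2-|p'|$, and $0$ otherwise.
\end{proof}

\section{Main Theorem}

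\begin{theorem}\label{thm:main}
For every $\sigma\in\Braid_{m+1}$ there is an isomorphism of bigraded
$\Bbbk$--modules
\[\SKh(m(\widehat\sigma);m-1)\cong
HH(A_m,\cM_\sigma)[n_-]\{(m-1)+n_+-2n_-\}.\]
\end{theorem}

\begin{remark}
The numbers $n_\pm$ enter only through the normalization \eqref{eqn:SKh} of
the left-hand side. This is why they are counted in the mirrored diagram.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:vanish} and Lemma \ref{lem:HH}(2) give
$HH(A_m,\cM_\sigma)\cong H_*(\cQ(\cM_\sigma))$. Proposition \ref{prop:iso}
gives $\cQ(\cM_\sigma)\{m-1\}\cong\cC$. Now apply \eqref{eqn:SKh}.
\end{proof}

\begin{proposition}\label{prop:vanish}
We have $HH_n(A_m,\cM_v)=0$ for every vertex $v$ and every $n>0$. Moreover,
$\cQ(A_m)$ is free on the classes of $(0),\ldots,(m)$.
\end{proposition}

\begin{proof}
If $r(v)\ge1$, then up to a shift $\cM_v=P_{a_1}\otimes R$, where
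\[R={}_{a_1}P_{a_2}\otimes\cdots\otimes{}_{a_{r-1}}P_{a_r}\otimes{}_{a_r}P.\]
Since $P_{a_1}$ is projective, Lemma \ref{lem:HH}(1) gives the vanishing.

It remains to treat the bimodule $A_m$. Filter it by the ideals
$0=J_{-1}\subset J_0\subset\cdots\subset J_m=A_m$, where $J_i$ is spanned by
the paths that visit a vertex $\le i$. Rewriting a nonzero path as a basis
path never raises its lowest vertex. So $J_i/J_{i-1}$ is free on the basis
paths whose lowest vertex is $i$, namely
\[(i),\qquad(i+1|i),\qquad(i|i+1),\qquad(i+1|i|i+1).\]
Let $L_i$ and $R_i$ be the images of $P_i$ and ${}_iP$ in $A_m/J_{i-1}$.
They have bases $\{(i),(i+1|i)\}$ and $\{(i),(i|i+1)\}$, so multiplication
is a bimodule isomorphism $L_i\otimes R_i\to J_i/J_{i-1}$.

Right multiplication by $(j|j+1)$ maps $P_j$ to $P_{j+1}$. It kills
$(j-1|j)$ and $x_j$, and it sends the other basis paths, $(j)$ and
$(j+1|j)$, to $(j|j+1)$ and $x_{j+1}$. Hence
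\[0\to P_0\to P_1\to\cdots\to P_i\to L_i\to0\]
is a projective resolution. Now $R_i\otimes_{A_m}P_j=R_i(j)$ is zero for
$j<i$, and is free on $(i)$ for $j=i$. By Lemma \ref{lem:HH}(1),
$HH_n(A_m,J_i/J_{i-1})$ is zero for $n>0$, and is free on the class of $(i)$
for $n=0$. The long exact sequences then show, by induction on $i$, that
$HH_n(A_m,J_i)$ is zero for $n>0$, and is free on the classes of
$(0),\ldots,(i)$ for $n=0$. Take $i=m$.
\end{proof}

\begin{proposition}\label{prop:iso}
There is an isomorphism of bigraded complexes
$\Phi:\cQ(\cM_\sigma)\{m-1\}\to\cC$.
\end{proposition}

\begin{proof}
\textbf{Vertices with $r\ge1$.}
The module $\cQ(\cM_v)$ is the tensor product over $A_m$ of
$\cN_1,\ldots,\cN_k$ arranged around a circle, since passing to coinvariants
imposes the tensor relation between $\cN_k$ and $\cN_1$. Cut this circle in
the middle of each factor $P_{a_t}\otimes{}_{a_t}P$, just as we cut the
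annulus. The piece belonging to the $t$th sector is
\begin{equation}\label{eqn:piece}
{}_{a_t}P\otimes_{A_m}A_m\otimes_{A_m}\cdots\otimes_{A_m}A_m
\otimes_{A_m}P_{a_{t+1}},
\end{equation}
which multiplication identifies with ${}_{a_t}P_{a_{t+1}}$. Therefore
\[\cQ(\cM_v)={}_{a_1}P_{a_2}\otimes{}_{a_2}P_{a_3}\otimes\cdots\otimes
{}_{a_r}P_{a_1}\,\{|v|+r\}.\]
This module is free on the \emph{necklaces} $p_1\otimes\cdots\otimes p_r$,
where $p_t$ is a basis path from $a_t$ to $a_{t+1}$. After the shift by
$m-1$, such a necklace has internal grading
\begin{equation}\label{eqn:deg}
|v|+(m-1)+\sum_{t=1}^r(1-|p_t|).
\end{equation}

If $|a_t-a_{t+1}|\ge2$ for some $t$, there are no necklaces. By Lemma
\ref{lem:sectors}, there are also no states with $f=m-1$.

Otherwise, a necklace amounts to a choice of length, $0$ or $2$, in each
sector with $a_t=a_{t+1}$. In every other sector there is just one basis
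path, of length $1$. By Lemma \ref{lem:sectors}, a state with $f=m-1$ has
$+$ on all nontrivial circles, so it amounts to a choice of sign in each
sector with $a_t=a_{t+1}$. Let $\Phi$ send a necklace to the state in which
the trivial circle of the $t$th sector, if there is one, has sign $1-|p_t|$.
This is a bijection of bases, and the $q$--grading of the state is
\eqref{eqn:deg}.

\smallskip
\noindent\textbf{Edges between these vertices.}
We may assume that there are necklaces at both ends of the edge. One end,
which may be the head or the tail, has an extra letter $U_i$. The cut
through this letter divides one sector of the other end, say the $t$th, into
two \emph{new} sectors. Call the remaining sectors \emph{common}, and put
$a:=a_t$, $b:=a_{t+1}$.

Replacing one factor $A_m$ of \eqref{eqn:piece} by a bimodule $X$ turns that
piece into $(a)X(b)$, naturally in $X$. So the Khovanov-Seidel edge map is
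the identity on the common sectors, tensored with
\[\beta_i:{}_aP_i\otimes{}_iP_b\to{}_aP_b\qquad\text{or}\qquad
\gamma_i:{}_aP_b\to{}_aP_i\otimes{}_iP_b.\]
By Lemma \ref{lem:paths}, its coefficient between two necklaces is $1$ if
\begin{itemize}
\item[(i)] they have the same path in every common sector, and
\item[(ii)] they have the same internal grading,
\end{itemize}
and it is $0$ otherwise.

A trivial circle in a new sector contains the cap or cup of the extra $U_i$,
so the saddle touches it. The untouched trivial circles are thus exactly
those in the common sectors. All nontrivial circles are labeled $+$ at both
ends. Hence (i) says that the two corresponding states agree on all
untouched circles, while (ii) says that they have the same $q$--grading.
These are the conditions of Lemma \ref{lem:Viro}, so $\Phi$ intertwines the
edge maps.

\smallskip
\noindent\textbf{The braid-like vertex.}
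Here $D_v$ consists of $m+1$ nontrivial circles. The states with $f=m-1$ are
$\theta_0,\ldots,\theta_m$, where $\theta_j$ has its only minus sign on the
$j$th circle. Using the basis of $\cQ(A_m)$ from Proposition
\ref{prop:vanish}, set
\[\Phi((j)):=\theta_{j-1}+\theta_j,\qquad\text{where }\theta_{-1}:=0.\]
This map is unitriangular, hence invertible, and both of its sides lie in
internal grading $|v|+m-1$.

An adjacent vertex has a single letter $U_i$, and there
$\cQ(P_i\otimes{}_iP)$ is identified with ${}_iP_i$ by
$p\otimes p'\mapsto p'p$. Write $w_+:=\Phi((i))$ and $w_-:=\Phi(x_i)$ for
the two states at that vertex.

If the edge points toward the braid-like vertex, then $\cQ(\beta_i)$ sends
$(i)$ to $(i)$. It sends $x_i$ to $0$, because $\cQ(A_m)$ is concentrated in
internal grading $0$. By Lemma \ref{lem:Viro}, the edge map of $\cC$ sends
$w_+$ to $\theta_{i-1}+\theta_i$ and $w_-$ to $0$, as required.

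If the edge points away from the braid-like vertex, then $\cQ(\gamma_i)$
sends $(j)$ to the sum of $u^*u$ over the basis paths $u\in{}_jP_i$. This
sum is $c\,x_i$, where
\[c=\operatorname{rank}{}_jP_i=\bigl|\{j-1,j\}\cap\{i-1,i\}\bigr|.\]
By Lemma \ref{lem:Viro}, the edge map of $\cC$ sends $\theta_{i-1}$ and
$\theta_i$ to $w_-$ and the other states to $0$. It therefore sends
$\theta_{j-1}+\theta_j$ to $c\,w_-$, as required.
\end{proof}

\end{document}
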